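# Deterministic Equivalents for Arbitrary Codes and the Capacity of Quasi-Static MIMO Broadcast and Wiretap Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic equivalents predict the rate of Gaussian signaling over large random channels. We show that they also determine what the best possible code can achieve. The channel matrices are isotropic, constant over the codeword, and unknown to the transmitter. Our main tool is a mean value theorem. For every input law and every block length, the difference between the mutual informations of two such channels is an average of differences of their Gaussian deterministic equivalents. The error per antenna vanishes uniformly in the code and the block length. From this we obtain the exact large-system capacity region of degraded broadcast channels with any number of receivers, including the multi-hop amplify-and-forward chain. We also obtain the secrecy capacity and the capacity region with degraded message sets for any two isotropic channels, and the capacity region of more capable broadcast channels. The answers are built from concave envelopes of deterministic equivalents. They are achieved by codes in which an outer message selects the temporal subspaces occupied by the inner signals. Gaussian superposition with time sharing and power control can be strictly suboptimal, already under i.i.d. Rayleigh fading and at every signal-to-noise ratio.

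## I. Introduction

Random matrix theory replaces the mutual information of a large multiple-input multiple-output (MIMO) channel by a deterministic function of the signal-to-noise ratio (SNR) [1], [2]. Hoydis, Couillet and Debbah [3] extended this approach to channels built from several independent matrices, notably the multi-hop amplify-and-forward (AF) chain and the double-scattering channel. They regard the resulting formulas as an abstraction of the physical layer. These formulas are computed for Gaussian inputs, which suffices for a single receiver. With several receivers the capacity involves differences of mutual informations, and Gaussian inputs need not be optimal. It is then unclear whether deterministic equivalents determine the capacity at all.

The question is particularly difficult for quasi-static channels, whose matrices stay fixed during a codeword. Past outputs then depend on the very matrix that acts on the present input, and the usual single-letter converses break down. Algebraic structure across time can matter: with finitely many channel states, interference alignment improves the secrecy rate [4]. Rigorous large-system formulas for non-Gaussian inputs [5], [6] concern one channel use with independent symbols. The conditional central limit theorem of [7] allows dependent symbols, but only projections of very small dimension. A converse must cover arbitrary $n\times T$ codewords, with block length $T$ arbitrarily large compared with the number $n$ of antennas.

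In this article we prove such a converse and match it with a coding scheme. The converse shows that a typical spatial projection of any code, given noisy observations of the other projections and a little side information, behaves like a Gaussian vector in $\mathbb C^T$. Its conditional covariance is random and decreases on average as more is revealed. The coding scheme shows that every finite decreasing-on-average sequence of powers can be realized by a code. Capacity problems thereby reduce to optimizations over nonnegative supermartingales.

Section II presents these two results. Section III derives the capacity theorems and discusses earlier work on each problem. Section IV concludes, and the proofs are in the appendices.

*Notations:* Logarithms are natural. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|x\|_2=(\mathbb E\|x\|^2)^{1/2}$, and $(\cdot)^{\mathsf H}$ for the Hermitian transpose. A standard Gaussian vector or matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. The empirical spectral distribution is abbreviated e.s.d. The Wasserstein distances are $d_1,d_2$, the point mass at $q$ is $\delta_q$, and $\ge_{\rm st}$ is the usual stochastic order.

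## II. Deterministic equivalents for arbitrary codes

### A. Isotropic channels

Receiver $k\in\{1,\dots,K\}$ knows $H_k$ and observes

$$Y_k=H_kX+Z_k,\qquad X\in\mathbb C^{n\times T},\qquad \mathbb E\|X\|^2\le nTP .\tag{1}$$

Here $P>0$, the noise $Z_k$ is standard Gaussian, and $X,H_k,Z_k$ are independent. The dependence between different receivers is arbitrary.

**Assumption A1.** For each $k$, the law of $H_k^{\mathsf H}H_k$ is invariant under unitary conjugation. Its e.s.d. $\nu_{k,n}$ satisfies $\mathbb E\,d_1(\nu_{k,n},\nu_k)\to0$ for a law $\nu_k$ on a bounded interval $[0,L]$.

The deterministic equivalent for a white Gaussian input of power $q$ is $\Psi_k(q)=\Psi_{\nu_k}(q)$, where

$$\Psi_\nu(q)=\int\log(1+sq)\,\nu(ds).$$

A1 covers i.i.d. Rayleigh fading and the AF chain of [3]. It also covers the double-scattering model without transmit correlation, when the receive and scatterer correlation matrices are bounded and have limiting spectra.

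A *splitting* of $p\ge0$ is a finitely valued random variable $q\ge0$ with $\mathbb Eq\le p$. For a continuous $f$ with $|f(q)|\le Cq$, put

$$\operatorname{cav}f(p)=\sup\{\mathbb Ef(q):\ q\text{ a splitting of }p\}.\tag{2}$$

This is the least nondecreasing concave majorant of $f$, and it is again continuous and bounded by $Cp$. For laws on $[0,\infty)$ with finite means, write $\mu'\preceq\mu$ if $\int\psi\,d\mu'\le\int\psi\,d\mu$ for every continuous, nondecreasing, concave $\psi$. In particular, $\mu\preceq\delta_P$ means that $\mu$ has mean at most $P$.

### B. A mean value theorem

Let $M$ be any random variable defined jointly with $X$, such as a message, and let $\nu$ be a law on $[0,L]$. Independently of $(X,M)$ and of one another, draw a Haar unitary $U$, i.i.d. gains $\kappa_1,\dots,\kappa_n\sim\nu$, and a standard Gaussian $Z$. Define

$$F(\nu|M)=\frac1{nT}\,I\big(X;\ \operatorname{diag}(\sqrt{\kappa_i})\,UX+Z\ \big|\ M,U,\kappa\big).$$

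We omit $M$ when it is constant. By Lemma 2 in Appendix A,

$$\frac1{nT}I(X;Y_k|M,H_k)=F(\nu_k|M)+o(1)\tag{3}$$

as $n\to\infty$, uniformly in $T$, $X$ and $M$.

**Theorem 1 (Mean value theorem).** Let $n\ge64$, let $T\ge1$, and let $X$ satisfy the power constraint in (1). There are laws $\mu(\nu|M)$ on $[0,\infty)$ with the following properties.

(i) For all laws $\nu,\nu'$ on $[0,L]$ and all $M$,

$$\Big|F(\nu'|M)-F(\nu|M)-\int(\Psi_{\nu'}-\Psi_\nu)\,d\bar\mu(\nu,\nu'|M)\Big|\le C\,\frac{\log n}{n^{1/5}},$$

where $\bar\mu(\nu,\nu'|M)=\int_0^1\mu\big((1-\theta)\nu+\theta\nu'\,\big|\,M\big)\,d\theta$ and $C$ depends only on $LP$.

(ii) If $\nu'\ge_{\rm st}\nu$ and $M$ is a function of $M'$, then $\mu(\nu'|M')\preceq\mu(\nu|M)\preceq\delta_P$.

*Proof:* See Appendix B.

**Remark 1.** Only a second moment of $X$ is assumed, and $T$ does not appear in the bound. The theorem therefore covers lattice codes and interference alignment as well as random codes.

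**Remark 2.** Several ingredients of the proof are known. Revealing a few coordinates to remove dependence is the pinning method [8]. Deducing Gaussianity from a rotation of two independent vectors goes back to Kac and Bernstein, and was used for capacity converses in [9]. Projections onto additive functions appear in the entropic central limit theorem [10]; see also the stability results of [11]. The step specific to this article is Lemma 4. It uses a rotation by a small angle to show that a conditional mean is nearly affine, with constants independent of the dimension.

**Corollary 1 (Comparison of channels).** Under A1,

$$\lim_{n\to\infty}\ \sup_{T,X}\ \frac{I(X;Y_1|H_1)-I(X;Y_2|H_2)}{nT}=\operatorname{cav}(\Psi_1-\Psi_2)(P).$$

In particular, channel 2 is asymptotically at least as informative as channel 1 for every code if and only if $\Psi_2(q)\ge\Psi_1(q)$ for all $q$.

*Proof:* The upper bound follows from (3), Theorem 1 and Jensen's inequality. Gaussian columns whose powers follow a splitting of $P$ give the lower bound. ∎

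### C. Subspace modulation

Suppose that an inner signal is concentrated on a few time slots, and that the whole block is then multiplied on the right by a Haar unitary chosen by an outer message. Without the outer message the result looks like a stationary Gaussian signal. With it, the bursts are recovered. Thus a conditional power may exceed the unconditional power, which is impossible with jointly Gaussian layers.

**Theorem 2 (Realization of supermartingales).** Let $q^{(0)},\dots,q^{(r)}$ be a nonnegative supermartingale on a finite probability space with rational probabilities, with $q^{(0)}$ constant. Fix $n$. Along a sequence $T\to\infty$, there are inputs $X$ with $\mathbb E\|X\|^2=nTq^{(0)}$ and labels $W_0,\dots,W_r$ with the following properties. The label $W_0$ is constant, $W_{i-1}$ is a function of $W_i$, and for every fixed matrix $H$ and every $i$,

$$\frac1T\,I(X;HX+Z|W_i)\ \longrightarrow\ \mathbb E\log\det\big(I+q^{(i)}H^{\mathsf H}H\big).\tag{4}$$

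*Proof:* See Appendix C.

**Remark 3.** Sending information through a subspace is familiar from noncoherent communication [12]. Here the receivers know the channel, and the rotation serves to hide a nonuniform power allocation.

## III. Applications

Rates are measured in nats per channel use and per transmit antenna. A rate vector is *achievable* if there are codes, one for each $n$, whose rates converge to it and whose error probability tends to zero. The messages are independent and uniform, encoders may be randomized, and the block lengths $T_n$ are arbitrary. The error probability is averaged over the channel matrices. The capacity region is the closure of the set of achievable vectors. A1 is assumed throughout.

### A. Multi-hop chains and degraded broadcast channels

Each of the $K$ receivers wants its own message. When the matrices are known to the transmitter, the capacity region was found in [13]. For compound MIMO channels it is known when an intermediate channel separates all states of the strong user from all states of the weak one [14]. For scalar fast fading, [15] determines the region within a constant gap, and [16] shows that perturbations of Gaussian inputs can help. To our knowledge, no exact result was available for general quasi-static isotropic channels.

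**Theorem 3 (Degraded broadcast channel).** Suppose that $\nu_1\ge_{\rm st}\dots\ge_{\rm st}\nu_K$. For weights $w_1,\dots,w_K\ge0$, define $V_0=0$ and

$$V_k=w_k\Psi_k+\operatorname{cav}(V_{k-1}-w_k\Psi_k),\qquad k=1,\dots,K.\tag{5}$$

The capacity region is the set of vectors $R\ge0$ such that $\sum_kw_kR_k\le V_K(P)$ for all weights.

*Proof:* See Appendix D.

**Example 1 (The AF chain).** Consider the chain of [3], with converging dimension ratios and with the relay gains fixed at their limits $\bar\beta_1,\bar\beta_2,\dots$. The source sends a separate message to each node, and each node knows the matrices upstream of it.

After whitening the accumulated noise, node $k$ sees a channel of the form (1). Its Gram matrix is unitarily invariant because the first hop is i.i.d. Gaussian. These Gram matrices decrease with $k$ in the positive semidefinite order, and the first is a Wishart matrix. By [3, Theorem 2], their Shannon transforms converge to

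$$\Psi_k(q)=\lim_{n\to\infty}\frac{n_k}{n}\Big[\bar{\mathcal J}_k\big(1,[q,\bar\beta_1,\dots,\bar\beta_{k-1}]\big)-\bar{\mathcal J}_k\big(1,[0,\bar\beta_1,\dots,\bar\beta_{k-1}]\big)\Big],$$

where $n_k$ and $\bar{\mathcal J}_k$ are as in that paper. Hence A1 and the ordering hold. Inserting these functions into (5) gives the capacity region over all source codes, with rates counted per source transmission.

### B. Wiretap channels

Receiver 1 must decode a message $M$, while receiver 2 must learn only $I(M;Y_2|H_2)=o(nT)$. The secrecy capacity is known for memoryless channels [17] and for fixed, known MIMO matrices [18]. For general compound channels, [19] gives a multi-letter expression. Explicit results without channel knowledge assume additional order, such as a dominant eavesdropper [20], or fast Rayleigh fading in which one receiver has both more antennas and a larger gain [21]. The next theorem needs no relation between the two channels.

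**Theorem 4 (Secrecy capacity).** Let $\Delta=\Psi_1-\Psi_2$. The secrecy capacity is

$$C_s=\operatorname{cav}\big[\Delta+\operatorname{cav}(-\Delta)\big](P).$$

It vanishes if and only if $\Psi_2-\Psi_1$ is nondecreasing and concave.

*Proof:* See Appendix E.

**Remark 4.** Concave envelopes over input distributions are a standard way to express such capacities [22]. Here they are taken over a single real variable. The outer envelope is time sharing with power control. The inner one is artificial noise sent in a subspace selected by the codeword.

### C. Two receivers without degradedness

For memoryless channels, superposition coding is optimal with degraded message sets [23] and for more capable channels [24]. The next theorem gives both regions explicitly in our setting. Let $\mathcal R$ be the closure of the set of pairs $(R_1,R_2)\ge0$ satisfying

$$\begin{aligned}R_2&\le\Psi_2(P)-\mathbb E\Psi_2(q),\\ R_1+R_2&\le\min\{\Psi_2(P)+\mathbb E\Delta(q),\ \Psi_1(P)\}\end{aligned}\tag{6}$$

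for some splitting $q$ of $P$.

**Theorem 5 (Two receivers).**

(i) Suppose that receiver 1 wants both messages and receiver 2 wants only $M_2$. For any $\nu_1,\nu_2$, the capacity region is $\mathcal R$.

(ii) Suppose that each receiver wants only its own message. If $\Psi_1\ge\Psi_2$, the capacity region is $\mathcal R$.

*Proof:* See Appendix F.

We now compare this with *Gaussian superposition*. By this we mean any number of white Gaussian layers, in any order, with time sharing and power control. Each layer is limited by its mutual information at its intended receiver, given the layers above it.

**Corollary 2 (Gaussian superposition is suboptimal).** Let $0<\alpha_2<\alpha_1\le1$, and let $H_k$ have $\lfloor\alpha_kn\rfloor$ rows and i.i.d. $\mathcal{CN}(0,1/(\alpha_kn))$ entries. For every $P>0$, the private-message capacity region is $\mathcal R$, and it is strictly larger than the region of Gaussian superposition.

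*Proof:* See Appendix G.

## IV. Conclusion

For isotropic quasi-static channels, Gaussian deterministic equivalents control the mutual information of every code, at every block length. They determine the large-system capacities of the broadcast and wiretap problems above, even though the optimal codes need not be Gaussian. In particular, the recursions of [3] yield capacity regions and not only achievable rates.

Our results are to first order in the number of antennas. They do not cover transmit correlation or line-of-sight components. The private-message region of two receivers whose functions $\Psi_1$ and $\Psi_2$ cross remains open.

## Appendix A: Related results

Let $x\in\mathbb C^T$ satisfy $\mathbb E\|x\|^2\le TP$, and let $\Omega$ be side information. Let $Q$ be twice the conditional covariance matrix of $x$ given $\Omega$, with $x$ viewed as a vector in $\mathbb R^{2T}$. Denote by $\mu[\Omega]$ the expected e.s.d. of $Q$.

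**Lemma 1.** Let $y=\sqrt s\,x+z$, with $z$ standard Gaussian and independent of $(x,\Omega)$. Put $\varphi(s)=T^{-1}I(x;y|\Omega)$.

(a) $\varphi'(s)=T^{-1}\|x-\mathbb E[x|\Omega,y]\|_2^2\le P$.

(b) $\varphi(s)\le\int\log(1+sq)\,\mu[\Omega](dq)$.

(c) If a real-linear map $A$ and a vector $b$ are functions of $\Omega$, then $T^{-1}\|x-Ay-b\|_2^2\ge\int\frac q{1+sq}\,\mu[\Omega](dq)$.

(d) If $x\to\Omega'\to\Omega$ is a Markov chain, then $\mu[\Omega']\preceq\mu[\Omega]\preceq\delta_P$.

*Proof:* Part (a) is the I-MMSE identity [25]. Parts (b) and (c) are the Gaussian maximum-entropy bound and the error formula of linear estimation, applied conditionally on $\Omega$.

For (d), the law of total covariance shows that $Q-\mathbb E[Q'|\Omega]$ is positive semidefinite. If $\psi$ is nondecreasing and concave, then so is the map $Q\mapsto\operatorname{tr}\psi(Q)$. Jensen's inequality gives the first relation. The second follows from $\mathbb E\operatorname{tr}Q\le2TP$. ∎

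**Lemma 2.** For deterministic $\kappa\in[0,\infty)^n$, let $f(\kappa)=(nT)^{-1}I(X;\operatorname{diag}(\sqrt{\kappa_i})UX+Z|M,U)$. Then $f$ is symmetric and

$$|f(\kappa)-f(\kappa')|\le\frac Pn\sum_i|\kappa_i-\kappa_i'|.$$

Consequently, (3) holds.

*Proof:* The rows of $UX$ have second moment at most $TP$, and permuting the rows of $U$ preserves its law. This gives the symmetry and, by the chain rule and Lemma 1(a), the inequality.

Under A1, the left side of (3) is $\mathbb Ef(\kappa)$, where $\kappa$ lists the eigenvalues of $H_k^{\mathsf H}H_k$. After sorting, the inequality compares it with $F(\nu_k|M)$. The error is at most $P$ times the expected $d_1$ distance between $\nu_{k,n}$ and the empirical law of $n$ samples from $\nu_k$. This tends to zero. ∎

**Lemma 3 (Random coding [26], [27]).** Consider a fixed memoryless channel $X\to Y$ and random codebooks of length $N\to\infty$. The following hold on average over the codebook.

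(a) In a superposition codebook generated from nested labels, the first $i$ layers are decodable if every nonempty layer $j\le i$ has rate below $I(W_j;Y|W_{j-1})$.

(b) With two layers $(W,X)$, both are decodable if the inner rate is below $I(X;Y|W)$, or the inner layer is empty, and the total rate is below $I(X;Y)$.

(c) Suppose that each message is assigned i.i.d. $W$-codewords at a rate exceeding $I(W;Y)$. If one of them is chosen uniformly and $X$ is drawn from $P_{X|W}$, then the leakage to $Y$ is $o(N)$.

## Appendix B: Proof of Theorem 1

### A. Two nearly decoupled rows

Let $x_1,x_2\in\mathbb C^T$ be square integrable, and let $\Omega$ be side information. Let $z_1,z_2,z'$ be independent standard Gaussian vectors, independent of $(x_1,x_2,\Omega)$. Fix $s\ge0$ and $c,t>0$ with $c^2+t^2=1$ and $t^2\le1/2$. Put

$$x_3=cx_1+tx_2,\qquad z_3=cz_1+tz_2,$$

and, for $a=1,2,3$,

$$y_a=\sqrt s\,x_a+z_a,\qquad f_a(y_a)=\mathbb E[x_a|\Omega,y_a].$$

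**Lemma 4.** Suppose that $\|\mathbb E[x_a|\Omega,y_1,y_2]-f_a(y_a)\|_2\le\xi$ for $a=1,2,3$. Then there are a real-linear map $A$ and a vector $b$, both functions of $(\Omega,\,x_1,\,z_1,\,t\sqrt s\,x_2+z')$, such that

$$\|f_2(y_2)-Ay_2-b\|_2\le6\xi/t^2 .$$

*Proof:* By linearity of conditional expectation, the vector

$$r=f_3(y_3)-cf_1(y_1)-tf_2(y_2)$$

satisfies $\|r\|_2\le(1+c+t)\xi\le(1+\sqrt2)\xi$.

Condition on $(\Omega,x_1,x_2)$, so that only Gaussian randomness remains. Expand in real Hermite polynomials:

$$f_a(\sqrt s\,x_a+z)=b_a+A_az+N_a(z).$$

Here $N_a$ collects the degrees at least two, and $A_a$ is a function of $(\Omega,x_a)$. We consider two mutually orthogonal components of $r$.

The first is its projection onto linear functions of $z_1$. This equals $c(A_3-A_1)z_1$.

The second is its component orthogonal to all sums $u(z_1)+v(z_2)$. Only $N_3(z_3)$ contributes to it. If $h$ is a Hermite component of degree $d$, then

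$$\mathbb E[h(z_3)|z_1]=c^dh(z_1),\qquad \mathbb E[h(z_3)|z_2]=t^dh(z_2).$$

For $d\ge2$, the fraction of its squared norm that remains is therefore $1-c^{2d}-t^{2d}\ge2c^2t^2\ge t^2$. Different degrees remain orthogonal.

Since $c^2\ge t^2$, averaging over the conditioning shows that the function $e(z)=(A_3-A_1)z+N_3(z)$ satisfies

$$\|e(z_3)\|_2\le\|r\|_2/t .$$

Now let $y'=\sqrt s\,x_3+z'$. Then

$$f_3(y_3)=f_3(y')+A_1(y_3-y')+e(z_3)-e(z').$$

Substituting this and $y_3=cy_1+ty_2$ into the definition of $r$ gives

$$f_2(y_2)=A_1y_2+b+\frac{e(z_3)-e(z')-r}{t},$$

where

$$b=\frac{f_3(y')-cf_1(y_1)+A_1(cy_1-y')}{t}.$$

Take $A=A_1$. Both $A$ and $b$ have the stated measurability, because $y'=c\sqrt s\,x_1+(t\sqrt s\,x_2+z')$. The remainder has norm at most $t^{-2}(\sqrt2+t)\|r\|_2\le6\xi/t^2$. ∎

### B. Smoothing and pinning

Set $\ell=\lceil n^{4/5}\rceil$, $m=n-\ell$, $t^2=\ell^{-1/4}$ and $\eta=t^2L$. Since $n\ge64$, we have $t^2\le1/2$ and $\ell\le n/2$. Constants in $O(\cdot)$ depend only on $LP$.

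Let $G$ be an independent standard Gaussian matrix and put

$$X'=\sqrt{1-1/n}\,X+\sqrt{P/n}\,G .$$

This input satisfies the power constraint. Replacing $X$ by $X'$ changes $F$ by $O(1/n)$. Indeed, by the chain rule, the information about $X'$ is the sum of two terms. The first is the information about $X$ at the gains $\kappa_i(1-1/n)/(1+\kappa_iP/n)$, which Lemma 2 controls. The second is the information about $G$ given $X$, which is at most $TLP$.

Let $v_1,\dots,v_n$ be the rows of $UX'$, and let $o_i$ be the observation of $v_i$ at gain $\kappa_i$. For $0\le j\le\ell$, define

$$\mathcal P_j=(M,U,v_{m+1},\dots,v_{m+j}),\qquad F_j(\nu)=\frac1{nT}I(X';o_1,\dots,o_m|\mathcal P_j,\kappa).$$

Discarding the last $\ell$ observations loses at most $\ell TLP$ nats. Passing from $\mathcal P_0$ to $\mathcal P_j$ loses

$$I(v_{m+1},\dots,v_{m+j};o_1,\dots,o_m|\mathcal P_0,\kappa)\le I(v_{m+1},\dots,v_{m+j};X|\mathcal P_0)\le jT\log n .$$

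The first inequality holds because the rows of $UX'$ are independent given $(X,M,U)$. The second is the Gaussian capacity bound at SNR $n-1$. Therefore

$$|F_j(\nu)-F(\nu|M)|=O(n^{-1/5}\log n).\tag{7}$$

### C. The information carried by one row

Fix $\nu$, and let $\Omega_j=(\mathcal P_j,\kappa_2,o_2,\dots,\kappa_m,o_m)$. With independent standard Gaussian vectors $z,z''$, define

$$\varphi_j(s)=T^{-1}I(v_1;\sqrt s\,v_1+z|\Omega_j),\qquad g_j=\varphi_j',\qquad y''=\sqrt\eta\,v_1+z''.$$

For $j<\ell$, let $\mu_j=\mu[\Omega_{j+1},y'']$ be the law of Lemma 1 for the vector $v_1$, and put

$$\Lambda_j(s)=\int\log(1+sq)\,\mu_j(dq),\qquad D_j=\varphi_j(L)-\varphi_{j+1}(L).$$

Conditioning reduces the mean square error, so $g_j\ge g_{j+1}$. Hence $0\le\varphi_j-\varphi_{j+1}\le D_j$ on $[0,L]$, and

$$\sum_{j<\ell}D_j\le\varphi_0(L)\le LP .\tag{8}$$

*Lower bound on $\Lambda_j$.* Conditioning on $y''$ reduces the information about $v_1$ by at most $I(v_1;y''|\Omega_{j+1})\le\eta TP$. Lemma 1(b) then gives, for $s\le L$,

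$$\Lambda_j(s)\ge\varphi_{j+1}(s)-\eta P\ge\varphi_j(s)-D_j-t^2LP .\tag{9}$$

*Upper bound on $\Lambda_j$.* Apply Lemma 4 with $x_1=v_{m+j+1}$, $x_2=v_1$ and $\Omega=\Omega_j$. Since $y_1$ is a noisy version of $x_1$, the Pythagorean identity gives

$$\|\mathbb E[x_2|\Omega,y_1,y_2]-f_2(y_2)\|_2^2\le T\big(g_j(s)-g_{j+1}(s)\big).$$

The left side has the same value for $a=1$ and $a=3$. To see this, rotate rows $1$ and $m+j+1$ of $U$ by a fixed real rotation. This preserves the Haar law, the other rows, and the $\sigma$-field generated by $\Omega_j$. It also preserves the law of $(z_1,z_2)$ and the $\sigma$-field generated by $(y_1,y_2)$. So the hypothesis of Lemma 4 holds with $\xi^2=T(g_j-g_{j+1})(s)$.

The coefficients $A,b$ depend only on $\Omega_{j+1}$, on independent noise, and on an observation of $v_1$ at SNR $t^2s\le\eta$. This side information is a degraded version of $(\Omega_{j+1},y'')$. Moreover, $z_2$ is independent of it and of $v_1$ jointly. Lemma 1(c) and (d) yield

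$$T^{-1}\|v_1-Ay_2-b\|_2^2\ge\int\frac q{1+sq}\,\mu_j(dq)=\Lambda_j'(s).$$

By the triangle inequality and Lemma 4,

$$\sqrt{\Lambda_j'(s)}\le\sqrt{g_j(s)}+6t^{-2}\sqrt{g_j(s)-g_{j+1}(s)} .$$

Both $\Lambda_j'$ and $g_j$ are at most $P$, so $\Lambda_j'-g_j\le12t^{-2}\sqrt{P(g_j-g_{j+1})}$. Integrating and using the Cauchy–Schwarz inequality,

$$\Lambda_j(s)\le\varphi_j(s)+12t^{-2}\sqrt{LPD_j},\qquad s\le L .\tag{10}$$

Now define $\mu(\nu|M)=\ell^{-1}\sum_{j<\ell}\mu_j$. Averaging (9) and (10) over $j$ and using (8),

$$\sup_{s\le L}\Big|\frac1\ell\sum_{j<\ell}\varphi_j(s)-\int\log(1+sq)\,\mu(\nu|M)(dq)\Big|\le12LP\,\ell^{-1/4}.\tag{11}$$

### D. Interpolation and ordering

Let $\nu^\theta=(1-\theta)\nu+\theta\nu'$. The quantity $F_j(\nu^\theta)$ is the integral of a bounded symmetric function against $(\nu^\theta)^{\otimes m}$, so it is a polynomial in $\theta$. The product rule and the chain rule for mutual information give

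$$\frac d{d\theta}F_j(\nu^\theta)=\frac mn\int\varphi_j(s)\,(\nu'-\nu)(ds),$$

where $\varphi_j$ is computed under $\nu^\theta$. Average over $j<\ell$, insert (11), and integrate over $\theta$. The law $\mu(\nu^\theta|M)$ is also polynomial in $\theta$, so this integral is well defined. Together with (7), $m/n=1-O(n^{-1/5})$ and Fubini's theorem, this proves (i).

For (ii), couple the gains so that $\kappa_i'\ge\kappa_i$. The side information defining $\mu_j$ for $(\nu,M)$ is then a degraded version of that for $(\nu',M')$. Apply Lemma 1(d) and average over $j$. ∎

## Appendix C: Proof of Theorem 2

Represent the supermartingale by a finite rooted tree. A node $v$ at depth $i$ has a probability $p_v>0$ and a value $q_v$ of $q^{(i)}$. Its children have mean value $\bar q_v\le q_v$. Choose $T$ so that all $T_v=p_vT$ are integers at least $n$.

At a leaf, let $X_v\in\mathbb C^{n\times T_v}$ have i.i.d. $\mathcal{CN}(0,q_v)$ entries. At a node with children $v_1,\dots,v_d$, put

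$$X_v=[X_{v_1},\dots,X_{v_d}]\,\Theta_v+G_v .$$

Here $\Theta_v$ is a $T_v\times T_v$ Haar unitary, and $G_v$ has i.i.d. $\mathcal{CN}(0,q_v-\bar q_v)$ entries. All these ingredients are independent. Let $X$ be the matrix at the root, and let $W_i$ collect the pairs $(\Theta_v,G_v)$ at depths below $i$.

Let $\widetilde X_v$ have i.i.d. $\mathcal{CN}(0,q_v)$ entries. We claim that

$$\mathbb EX_vX_v^{\mathsf H}=q_vT_vI,\qquad d_2(X_v,\widetilde X_v)^2=o(T).\tag{12}$$

The first identity follows by induction from the leaves. For the second, the induction hypothesis lets us replace the children by their Gaussian versions, at a cost $o(T)$.

Let $B$ be the concatenation of these Gaussian matrices. By polar decomposition, $B\Theta_v=(BB^{\mathsf H})^{1/2}\Phi$, where $\Phi$ is uniformly distributed among the $n\times T_v$ matrices with orthonormal rows. The law of large numbers gives $BB^{\mathsf H}/T_v\to\bar q_vI$ in $L^1$. Since $(\sqrt a-\sqrt b)^2\le|a-b|$, it follows that

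$$\|B\Theta_v-\sqrt{\bar q_vT_v}\,\Phi\|_2^2=o(T).$$

The same estimate holds for a matrix with i.i.d. $\mathcal{CN}(0,\bar q_v)$ entries. The triangle inequality and the addition of $G_v$ prove (12).

Because the second moments in (12) match, we have

$$I(X_v;HX_v+Z)=T_v\log\det(I+q_vH^{\mathsf H}H)-D\big(P_{HX_v+Z}\,\|\,P_{H\widetilde X_v+Z}\big).$$

By joint convexity, the relative entropy is at most $\|H\|^2d_2(X_v,\widetilde X_v)^2=o(T)$. This is an elementary case of the Wasserstein continuity of entropy [28].

Given $W_i$, a receiver can subtract the known terms and undo the known rotations. The noise remains standard Gaussian, and the channel separates into the independent channels with inputs $X_v$ at depth $i$. Summing over these nodes proves (4). ∎

**Use in coding.** Treat $X$ as one symbol of a memoryless channel, and draw a codebook of $N$ such symbols. Its law does not depend on the channel matrices. Fix $\epsilon>0$ and choose the parameters in the order $n$, $T$, $N$.

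By A1 and (4), for $n$ large and then $T$ large, the following holds outside a set of matrices of probability $\epsilon$. For all $i$ and $k$, the mutual information $(nT)^{-1}I(X;Y_k|W_i)$ at the realized matrix $H_k$ is within $\epsilon$ of $\mathbb E\Psi_k(q^{(i)})$.

Apply Lemma 3 to each good realization and let $N\to\infty$. By dominated convergence, the average error probability is at most $\epsilon+o(1)$. The normalized leakage, where relevant, is $O(\epsilon)+o(1)$, since it never exceeds the message rate. Designing for a power slightly below $P$ makes the codebook satisfy (1) with probability tending to one. So a good deterministic codebook exists.

This works for all large $N$, which permits time sharing. Finally, rational probabilities are no restriction: round the probabilities of a splitting down and move the excess to its smallest value.

## Appendix D: Proof of Theorem 3

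*Converse.* Write $M_{>k}=(M_{k+1},\dots,M_K)$, and define $M_{\ge k}$ similarly. Fano's inequality and (3) give

$$R_k\le F(\nu_k|M_{>k})-F(\nu_k|M_{\ge k})+o(1).$$

Set $\pi_k=\bar\mu(\delta_0,\nu_k|M_{>k})$ and $\pi_k'=\bar\mu(\delta_0,\nu_k|M_{\ge k})$, and let $\pi_0=\delta_0$. Theorem 1(ii) and the ordering of the spectra imply

$$\pi_{k-1}\preceq\pi_k'\preceq\pi_k\preceq\delta_P .$$

Since $F(\delta_0|M)=0$ and $\Psi_k$ is nondecreasing and concave, Theorem 1(i) gives

$$R_k\le\int\Psi_k\,d\pi_k-\int\Psi_k\,d\pi_{k-1}+o(1).$$

Suppose that $\sum_{j<k}w_jR_j\le\int V_{k-1}\,d\pi_{k-1}+o(1)$, which holds for $k=1$. Then

$$\begin{aligned}\sum_{j\le k}w_jR_j&\le w_k\int\Psi_k\,d\pi_k+\int\operatorname{cav}(V_{k-1}-w_k\Psi_k)\,d\pi_{k-1}+o(1)\\&\le\int V_k\,d\pi_k+o(1),\end{aligned}$$

where the last step uses $\pi_{k-1}\preceq\pi_k$. The function $V_K$ is nondecreasing and concave, so $\int V_K\,d\pi_K\le V_K(P)$.

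*Achievability.* Start from $q_K=P$. Given $q_k$, let $q_{k-1}$ be a splitting of $q_k$ that nearly attains $\operatorname{cav}(V_{k-1}-w_k\Psi_k)(q_k)$. We may take $q_0=0$. The rates

$$R_k=\mathbb E\Psi_k(q_k)-\mathbb E\Psi_k(q_{k-1})\ge0$$

then have weighted sum arbitrarily close to $V_K(P)$.

Apply Theorem 2 to $q_K,\dots,q_1$, and use $X$ itself as the last layer. Receiver $k$ can decode the layer carrying $M_j$ at any rate below $\mathbb E\Psi_k(q_j)-\mathbb E\Psi_k(q_{j-1})$.

For $k\le j$, this quantity is at least $R_j$, because $\Psi_k-\Psi_j$ is nondecreasing and concave. Indeed, $\Psi_k-\Psi_j$ is an average of functions $\log\frac{1+s'q}{1+sq}$ with $s'\ge s$. Their derivatives $(s'-s)/[(1+s'q)(1+sq)]$ are nonnegative and nonincreasing.

Lemma 3(a) now shows that $R$ is achievable. By time sharing and rate reduction, the closed convex hull of these vectors and all smaller nonnegative vectors are achievable. The separation theorem identifies this set with the stated region. ∎

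## Appendix E: Proof of Theorem 4

*Converse.* Fano's inequality, the secrecy condition and (3) give

$$R\le[F(\nu_1)-F(\nu_2)]-[F(\nu_1|M)-F(\nu_2|M)]+o(1).$$

Let $\pi=\bar\mu(\nu_2,\nu_1)$ and $\pi'=\bar\mu(\nu_2,\nu_1|M)$. Then $\pi'\preceq\pi\preceq\delta_P$, and Theorem 1 yields

$$\begin{aligned}R&\le\int\Delta\,d\pi+\int(-\Delta)\,d\pi'+o(1)\\&\le\int\big[\Delta+\operatorname{cav}(-\Delta)\big]\,d\pi+o(1)\le C_s+o(1).\end{aligned}$$

*Achievability.* Let $q$ be a splitting of a power $p$, and apply Theorem 2 to $(p,q)$. The label $W_1$ conveys information at rate

$$r_k=\Psi_k(p)-\mathbb E\Psi_k(q)$$

to receiver $k$. Use a codebook for $W_1$ with total rate just below $r_1$ and randomization rate just above $r_2$. By Lemma 3(a) and (c), the secrecy rate $r_1-r_2=\Delta(p)-\mathbb E\Delta(q)$ is achievable whenever it is positive. Optimizing $q$ gives $\Delta(p)+\operatorname{cav}(-\Delta)(p)$. Time sharing over a splitting of $P$ then gives $C_s$.

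Finally, the function $\Delta+\operatorname{cav}(-\Delta)$ is nonnegative. Its envelope vanishes at $P>0$ if and only if the function vanishes identically, because any power can be mixed with zero. This happens exactly when $-\Delta$ is nondecreasing and concave. ∎

## Appendix F: Proof of Theorem 5

*Converse.* In both cases, Fano's inequality and (3) give

$$R_2\le F(\nu_2)-F(\nu_2|M_2)+o(1),\qquad R_1\le F(\nu_1|M_2)+o(1).$$

Theorem 1 also gives $F(\nu_k)\le\Psi_k(P)+o(1)$. Let $\pi=\bar\mu(\nu_2,\nu_1|M_2)$. By Theorem 1(ii), $\pi\preceq\bar\mu(\nu_2,\delta_0|M_2)$. Therefore

$$F(\nu_2|M_2)\ge\int\Psi_2\,d\pi-o(1),\qquad F(\nu_1|M_2)-F(\nu_2|M_2)=\int\Delta\,d\pi+o(1).$$

It follows that

$$R_2\le\Psi_2(P)-\int\Psi_2\,d\pi+o(1),\qquad R_1+R_2\le\Psi_2(P)+\int\Delta\,d\pi+o(1).$$

In case (i), receiver 1 decodes both messages, so $R_1+R_2\le F(\nu_1)+o(1)$. In case (ii), Fano's inequality gives

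$$R_1+R_2\le F(\nu_1)-\big[F(\nu_1|M_1)-F(\nu_2|M_1)\big]+o(1).$$

The bracket is at least $-o(1)$ by Theorem 1, since $\Delta\ge0$. Thus $R_1+R_2\le\Psi_1(P)+o(1)$ in both cases.

By Carathéodory's theorem, $\pi$ can be replaced by a finitely supported law with the same integrals of $q$, $\Psi_1$ and $\Psi_2$. Hence $(R_1,R_2)\in\mathcal R$.

*Achievability.* It suffices to treat case (i). Apply Theorem 2 to $(P,q)$. By Lemma 3(a) and (b), a two-layer code works under three conditions:

- the outer rate is below $\Psi_2(P)-\mathbb E\Psi_2(q)$;
- the inner rate is below $\mathbb E\Psi_1(q)$;
- their sum is below $\Psi_1(P)$.

Given a pair satisfying (6), place $M_2$ in the outer layer, together with a part of $M_1$ of rate $\max\{0,R_1-\mathbb E\Psi_1(q)\}$. All three conditions then hold after an arbitrarily small reduction of the nonzero rates. ∎

## Appendix G: Proof of Corollary 2

For these channels, the formula of [1] can be written as

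$$\Psi_k(q)=\min_{\sigma>0}\big\{\log(1+\sigma q)+\alpha_k(\sigma-1-\log\sigma)\big\}.$$

The minimizer $\sigma_k$ satisfies

$$q\Psi_k'(q)=\frac{\sigma_kq}{1+\sigma_kq}=\alpha_k(1-\sigma_k).$$

For $q>0$ this implies $\sigma_2<\sigma_1<1$, and hence

$$1<\Psi_1'(q)/\Psi_2'(q)<\alpha_1/\alpha_2 .$$

The ratio equals $1$ at $q=0$. In particular $\Psi_1>\Psi_2$ on $(0,\infty)$, so Theorem 5(ii) applies. Also, $\Psi_k(q)\sim\alpha_k\log q$ as $q\to\infty$.

Let $\tau(a)=\Psi_2(P)+\Psi_2'(P)(a-P)$ be the tangent to $\Psi_2$ at $P$. Choose $a_0$ such that $\tau-\Psi_2\ge\Psi_1$ on $[a_0,\infty)$. By compactness, there is $\lambda\in(1,\alpha_1/\alpha_2)$ with $\Psi_1'\le\lambda\Psi_2'$ on $[0,a_0]$.

A Gaussian layer for receiver $k$, of power $u'-u$ and placed above layers of total power $u$, carries at most $\Psi_k(u')-\Psi_k(u)$. A time-sharing phase of total power $a$ therefore contributes at most

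$$\int_0^a\max\{\Psi_1',\lambda\Psi_2'\}\le\lambda\Psi_2(a)+\Psi_1(a)\mathbf 1_{\{a>a_0\}}\le\lambda\tau(a)$$

to $R_1+\lambda R_2$. Averaging over the phases shows that Gaussian superposition obeys

$$R_1+\lambda R_2\le\lambda\Psi_2(P).\tag{13}$$

Now choose $b$ so large that $\Psi_1(b)>\lambda\Psi_2(b)$. Then choose $\beta\in(0,1)$ with $\beta b\le P$ and $\beta\Delta(b)\le\Delta(P)$. Let $q=b$ with probability $\beta$, and $q=0$ otherwise. The pair

$$(R_1,R_2)=\big(\beta\Psi_1(b),\ \Psi_2(P)-\beta\Psi_2(b)\big)$$

satisfies (6) and violates (13). ∎
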